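\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A short proof of the additivity of free genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the free genus of a knot as a minimum over all of its Seifert surfaces, and deduce in a few lines Ozawa's theorem on the free genus of a connected sum.
\end{abstract}

\maketitle

\section{Introduction}
Every knot $K\subset S^3$ has a Seifert surface $F$ for which $\pi_1(S^3-F)$ is free; Seifert's algorithm produces one.
Such a surface is called {\it free}, and the least genus of a free Seifert surface is the {\it free genus} $g_f(K)$ (\cite{K}).

The ordinary genus is additive by a theorem of Schubert (\cite{S}), but the free genus can exceed it by an arbitrarily large amount (\cite{M}, \cite{KK}).
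The purpose of this note is to give a simpler proof of the following result.

\begin{theorem}[Ozawa \cite{O}]\label{main}
All knots $K_1,K_2\subset S^3$ satisfy
\[ g_f(K_1\# K_2)=g_f(K_1)+g_f(K_2). \]
\end{theorem}

The usual proof for the ordinary genus surgers a Seifert surface along innermost disks of a decomposing sphere, and surgery may destroy freeness.
Ozawa therefore keeps a free surface fixed and moves the sphere.
He treats strongly irreducible and weakly reducible surfaces separately, in each case by means of extremal systems of compressing disks and an auxiliary Heegaard splitting.

Here we allow the surface to lose its freeness.
We show that
\[ g_f(K)=\min_F\,\bigl(h(E(F))-g(F)\bigr), \]
where $F$ runs over {\it all} Seifert surfaces for $K$ and $h(E(F))$ is the Heegaard genus of the exterior of $F$.
The quantity being minimized does not increase under surgery, so the innermost disk argument works as it does for the ordinary genus.
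Beyond textbook facts, we need only that Heegaard genus is additive under boundary connected sum.
This is the numerical consequence of Casson and Gordon's form of Haken's lemma (\cite[Lemma 1.1]{CG}), on which Ozawa's proof also rests.

The closest argument we know of is Baker's proof that the Morse--Novikov number is additive (\cite{B}), which builds on work of Goda (\cite{G}) and Manjarrez-Guti\'errez (\cite{MG}).
Baker passes to an incompressible Seifert surface without increasing a count of handles, and Lemma \ref{surgery} below is an analogue of that step.
Tubing a surface to make it free is a standard device, and the handle count in the separating case of Lemma \ref{surgery} is the amalgamation of Heegaard splittings (\cite{Sl}).

\section{Preliminaries}
Seifert surfaces are connected and orientable.
We write $N(X)$ for a regular neighborhood of $X\subset S^3$ and $E(X)$ for the closure of $S^3-N(X)$.
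For a Seifert surface $F$ we identify $N(F)$ with $F\times[-1,1]$, so $\partial E(F)$ is connected and has genus $2g(F)$.
It is classical that $F$ is free exactly when $E(F)$ is a handlebody (\cite[5.2]{H}).

Let $M\subset S^3$ be a compact 3-manifold whose boundary is connected and has genus $b$.
By Alexander's theorem, $M$ is irreducible.
A {\it Heegaard splitting} of genus $n$ divides $M$ into a handlebody $V$ of genus $n$ and a compression body $W$, which is a collar of $\partial M$ with $n-b$ one-handles attached on its inner side.
The least such $n$ is the {\it Heegaard genus} $h(M)$.
Reading a splitting from either end gives two standard facts (see \cite[\S\S 2.2, 2.3]{Sm}).

\begin{itemize}
\item[(H1)] $h(M)$ is the least number of 1-handles in a handle decomposition of $M$ with a single 0-handle. The handles may come in any order, since they can be rearranged by index.
\item[(H2)] $M$ is built from a collar of $\partial M$ by attaching $h(M)-b$ one-handles, then 2-handles and a 3-handle. The cores of the 1-handles, extended through the collar, are $h(M)-b$ disjoint proper arcs whose exterior in $M$ is a handlebody of genus $h(M)$.
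\end{itemize}

The following is well known. We recall how it is read off from \cite{CG}.

\begin{proposition}[Haken, Casson--Gordon]\label{haken}
If a properly embedded disk $D$ cuts $M$ into two pieces $M_1$ and $M_2$, then $h(M)=h(M_1)+h(M_2)$.
\end{proposition}

\begin{proof}
The boundary connected sum of splittings of $M_1$ and $M_2$ gives $\le$.
For $\ge$, we may assume that $\partial D$ is essential in $\partial M$, as otherwise one piece is a ball.
Let $V\cup W$ be a splitting of genus $h(M)$.
Since $M$ is irreducible, \cite[Lemma 1.1]{CG} says that $D$ can be isotoped to meet $\partial V$ in one circle and to miss a complete disk system of $W$.
Then $D\cap W$ is a vertical annulus in the collar, so the arcs of (H2) can be taken disjoint from $D$.
Their exterior is cut by $D$ into two handlebodies of total genus $h(M)$, and $M_1$, $M_2$ are obtained from these by attaching 2-handles. Now apply (H1).
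\end{proof}

For an arbitrary Seifert surface $F$, put
\[ \varphi(F)=h(E(F))-g(F). \]
In the next section we show that the minimum of $\varphi$ is the free genus and that surgery does not increase $\varphi$, and then deduce the theorem.

\section{Proof of Theorem \ref{main}}

\begin{lemma}\label{tubing}
$g_f(K)$ is the minimum of $\varphi(F)$ over all Seifert surfaces $F$ for $K$.
\end{lemma}

\begin{proof}
If $F$ is free, then $E(F)$ is a handlebody of genus $2g(F)$, so $\varphi(F)=g(F)$.
Hence the minimum is at most $g_f(K)$.

Now let $F$ be arbitrary, and put $t=h(E(F))-2g(F)$.
By (H2), there are $t$ disjoint proper arcs in $E(F)$ whose exterior is a handlebody $V$.
As $\partial E(F)$ is connected, we can move all their endpoints into $(\operatorname{int}F)\times\{1\}$ by an isotopy of $E(F)$.
Extend the arcs vertically to $F$, and tube $F$ along them.
All the tubes are attached on the same side of $F$, so the result is a Seifert surface $F^*$ for $K$, of genus $g(F)+t=\varphi(F)$.
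Its exterior consists of $V$ together with the insides of the tubes, which are 1-handles attached to $V$ along disks in $F\times\{-1\}$.
Thus $E(F^*)$ is a handlebody, and $g_f(K)\le\varphi(F)$.
\end{proof}

Let $D\subset S^3$ be a disk with $D\cap F=\partial D\subset\operatorname{int}F$; we allow $\partial D$ to be inessential in $F$.
{\it Surgery} along $D$ replaces an annular neighborhood of $\partial D$ in $F$ by two parallel copies of $D$.

\begin{lemma}\label{surgery}
Let $G$ be obtained from a Seifert surface $F$ by surgery along $D$, and let $F'$ be the component of $G$ containing $\partial F$.
Then $\varphi(F')\le\varphi(F)$.
\end{lemma}

\begin{proof}
Regard $D$ as a properly embedded disk in $E(F)$.
Then $E(G)$ is obtained by cutting $E(F)$ along $D$ and attaching one 2-handle, namely the region between the two copies of $D$ in $G$.

Suppose that $\partial D$ does not separate $F$, so that $F'=G$ and $g(F')=g(F)-1$.
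Cutting $E(F)$ along $D$ gives a manifold $Y$ with connected boundary, and $E(F)$ is the boundary connected sum of $Y$ and a solid torus.
By (H1) and Proposition \ref{haken},
\[ h(E(F'))\le h(Y)=h(E(F))-1, \]
as required.

Suppose that $\partial D$ separates $F$.
Then $G=F'\sqcup C$, where $C$ is a closed surface of genus $k\ge0$, and $g(F')=g(F)-k$.
Since $C$ separates $S^3$, the manifold $E(G)$ has two components.
Let $X$ be the one on the side of $C$ away from $F'$; its boundary is a copy of $C$.
The 2-handle is adjacent to $F'$, so it lies in the other component.
Therefore $D$ cuts $E(F)$ into $X$ and a manifold $Y$, and
\[ E(F')=Y\cup(\text{2-handle})\cup N(C)\cup X. \]
Build $Y$ with one 0-handle and $h(Y)$ one-handles, attach the 2-handle, and then fill in $N(C)\cup X$ starting from its boundary.
By (H2), the last step takes $h(X)-k$ one-handles and no 0-handle.
By (H1) and Proposition \ref{haken},
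\[ h(E(F'))\le h(Y)+h(X)-k=h(E(F))-k, \]
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $S$ be a sphere which meets $K=K_1\# K_2$ transversely in two points and decomposes it into $K_1$ and $K_2$.
A Seifert surface $F$ for $K$ transverse to $S$ meets $S$ in one arc and some circles.
If there are no circles, then $S$ cuts $F$ into Seifert surfaces $F_1$ and $F_2$ for $K_1$ and $K_2$, and the disk $S\cap E(F)$ cuts $E(F)$ into copies of $E(F_1)$ and $E(F_2)$.
In that case Proposition \ref{haken} gives
\begin{equation}\label{sum}
\varphi(F)=\varphi(F_1)+\varphi(F_2).
\end{equation}
Every pair $F_1,F_2$ arises in this way from its boundary connected sum.
Hence $g_f(K)\le g_f(K_1)+g_f(K_2)$ by Lemma \ref{tubing}.

For the reverse inequality, consider the Seifert surfaces $F$ for $K$ that are transverse to $S$ and have $\varphi(F)=g_f(K)$.
Choose one for which $F\cap S$ has the fewest circles.
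If there is a circle, then an innermost one bounds a disk $D\subset S$, disjoint from the arc, with $D\cap F=\partial D$.
Surgery along $D$ yields a Seifert surface $F'$ which meets $S$ in fewer circles, and $\varphi(F')=g_f(K)$ by Lemmas \ref{tubing} and \ref{surgery}.
This contradicts the choice of $F$.
So there are no circles, and (\ref{sum}) and Lemma \ref{tubing} give
\[ g_f(K)=\varphi(F_1)+\varphi(F_2)\ge g_f(K_1)+g_f(K_2). \qedhere \]
\end{proof}

\end{document}
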